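# A short proof of the classification of isochrone potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central potential is isochrone if the radial period of its bound orbits depends only on the energy. We give a short proof that these potentials are exactly the parabolas in Hénon's variables, and hence of their classification by Simon-Petit, Perez and Duval. Isochrony determines the area that a chord cuts off from the graph of the potential. The two first derivatives of this area give the length and the midpoint of the chord, and these give the equation of the parabola. No power series is used and no differential equation is solved. The argument applies to potentials that are merely continuous.

## 1. The theorem

Let $\psi(r)$ be a continuous potential on an open interval $J\subset(0,\infty)$. A particle of energy $\xi$ and angular momentum $\Lambda>0$ obeys $\frac12\dot r^2+\frac{\Lambda^2}{2r^2}+\psi(r)=\xi$. Following Hénon [1], put

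$$x=2r^2,\qquad Y(x)=x\,\psi(r),\qquad \ell=\Lambda^2,\qquad g_\xi(x)=\xi x-Y(x),$$

and let $I$ be the domain of $Y$. The energy equation becomes $\dot x^2=16\,(g_\xi(x)-\ell)$.

An *orbit* with parameters $(\xi,\ell)$, where $\ell>0$, is an interval $(p,q)$ with $p<q$ in $I$, such that $g_\xi>\ell$ inside it and $g_\xi=\ell$ at both ends. Geometrically, it is a chord of the graph of $Y$ that lies above the graph, on the line $y=\xi x-\ell$. Its radial period is

$$\tau=\frac12\int_p^q\frac{dx}{\sqrt{g_\xi(x)-\ell}}. \tag{1}$$

The potential is *isochrone* if all orbits of energy $\xi$ and finite period have the same period $T(\xi)$. Parabolas are always nondegenerate.

**Theorem.** *Let $\psi$ be continuous and have at least one orbit. Assume any one of the following:*

- **(H1)** *$\psi$ is analytic;*
- **(H2)** *the orbits cover $I$;*
- **(H3)** *$\psi$ is differentiable and $\psi'>0$.*

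*Then these statements are equivalent.*

**(a)** *$\psi$ is isochrone.*

**(b)** *The graph of $Y$ lies on a parabola.*

**(c)** *$\psi=\psi_0+\epsilon+\dfrac{\lambda}{2r^2}$, where $\epsilon,\lambda\in\mathbb R$ and $\psi_0$ is one of the following, with $\omega,\mu,b>0$:*

$$\psi_{\rm ha}=\tfrac12\omega^2r^2,\qquad \psi_{\rm ke}=-\frac{\mu}{r},\qquad \psi_{\rm he}=-\frac{\mu}{b+\sqrt{b^2+r^2}},$$

$$\psi_{\rm bo}=\frac{\mu}{b+\sqrt{b^2-r^2}},\qquad \psi_{\rm ho}=-\frac{\mu\sqrt{r^2-b^2}}{r^2}.$$

*The representation in (c) is unique. If $J=(0,R)$ with $R\le\infty$, only the first four types occur: harmonic, Kepler, Hénon and bounded.*

The case $J=(0,R)$ is the classification theorem of Simon-Petit, Perez and Duval [2, Theorem 2.5]. The fifth, "hollowed", type is not defined near the centre. It was added by Ramond and Perez [3].

Hypotheses (H1)–(H3) serve only to pass from one orbit to the whole domain. Some such hypothesis is needed, because periods say nothing about radii that no orbit visits.

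## 2. Earlier proofs and what is new

Hénon [1] found that isochrony forces the *chord law*: among chords of a given slope, the length is proportional to the square root of the height above the parallel tangent. The difficult step is to get from this law to the parabola. The later treatments are as follows.

- Simon-Petit, Perez and Duval [2] take the chord law from Hénon and assume analyticity. They invert a power series, derive $5(Y''')^2=3Y''Y''''$, and integrate this equation. They then classify the parabolas through four lemmas and a case analysis.
- Ramond and Perez [3] derive the chord law by a Taylor expansion and relate it to Archimedes' properties of the parabola. In [4] they give another proof, by Birkhoff normal forms.
- Kim and Kim [5] prove the converse of Archimedes' quadrature for $C^3$ curves of positive curvature. Their proof uses a curvature formula, a nonlinear differential equation, and three cases of a second-order linear one.
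- Two short derivations are known, but neither proves that the list is complete. Dejonghe [6] uses residues within an ansatz for the integrand. Saa and Venegeroles [7] use Abel inversion for $C^1$ potentials. They assume that an auxiliary function is affine, and state that they could not prove this to be the only possibility.

**What is new** is the passage to the parabola in Steps 2 and 3 below. We differentiate the area of a segment once with respect to the *slope* of its chord. This shows that the midpoints of parallel chords are collinear, and the equation of the parabola can then be written down. This one differentiation replaces the series, normal forms and differential equations of the earlier proofs.

Since $Y$ itself is not differentiated, the argument also proves that the list is complete for continuous potentials. In particular, it settles the completeness question left open in [7].

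The tools are classical. Step 1 is Abel's integration device [8, §12], which is also used in [7]. The derivative formulas in Step 2 are those behind Dupin's theorem on floating bodies, that chords cutting off a constant area touch their envelope at their midpoints. The substitution in the converse is standard; see [7]. Everything needed is proved below.

## 3. Isochrony gives a parabola

Assume (a). Fix an orbit $(P,Q)$ with parameters $(\xi_0,\ell_0)$, and restrict $x$ to $[P,Q]$. With $t_+=\max(t,0)$, put

$$c(\xi)=\max_{[P,Q]}g_\xi,\qquad S(\xi,\ell)=\int_P^Q\big(\xi x-\ell-Y(x)\big)_+\,dx .$$

Thus $S$ is the area below the line $y=\xi x-\ell$ and above the graph.

Let $\ell$ range over $(\ell_0,c(\xi_0))$. For $\xi$ near $\xi_0$ we still have $g_\xi(P),g_\xi(Q)<\ell<c(\xi)$. We use the usual picture of a single potential well:

> **(W)** For each such $\ell$, all $\xi$ sufficiently near $\xi_0$, and all $s\in[\ell,c(\xi))$, the equation $g_\xi=s$ has exactly two roots in $[P,Q]$, and they bound an orbit of finite period.

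In [2], two turning points and a finite period are part of the set-up. Section 5 shows that (W) in fact follows from isochrony.

**Step 1: the area.** For any number $g>\ell$, the substitution $s=\ell+(g-\ell)\sin^2\theta$ gives

$$\frac\pi2\,(g-\ell)=\int_\ell^g\sqrt{\frac{s-\ell}{g-s}}\;ds .$$

Take $g=g_\xi(x)$, integrate over $x$, and exchange the two integrals, whose integrand is nonnegative:

$$\frac\pi2\,S(\xi,\ell)=\int_\ell^{c(\xi)}\sqrt{s-\ell}\,\left(\int_{\{g_\xi>s\}}\frac{dx}{\sqrt{g_\xi(x)-s}}\right)ds .$$

By (W) and isochrony, the inner integral is $2T(\xi)$. Hence, for each $\ell$ and all $\xi$ near $\xi_0$,

$$S(\xi,\ell)=\frac{8\,T(\xi)}{3\pi}\,\big(c(\xi)-\ell\big)^{3/2}. \tag{2}$$

**Step 2: length and midpoint.** Let $p<q$ be the roots of $g_{\xi_0}=\ell$. The integrand defining $S$ is uniformly Lipschitz in $(\xi,\ell)$, and it is differentiable at $(\xi_0,\ell)$ unless $x$ is $p$ or $q$. So we may differentiate under the integral sign. At $(\xi_0,\ell)$,

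$$-\partial_\ell S=\int_p^q dx=q-p,\qquad \partial_\xi S=\int_p^q x\,dx=(q-p)\,\frac{p+q}{2}. \tag{3}$$

The first formula and (2) give Hénon's chord law,

$$\Big(\frac{q-p}{2}\Big)^2=C\,\big(c(\xi_0)-\ell\big),\qquad C=\frac{4T(\xi_0)^2}{\pi^2}>0. \tag{4}$$

Next, (2) says that $S^{2/3}=A(\xi)-B(\xi)\,\ell$ with $B>0$. The functions $A$ and $B$ are differentiable at $\xi_0$, because they are fixed linear combinations of $S(\xi,\ell_1)^{2/3}$ and $S(\xi,\ell_2)^{2/3}$ for any two levels $\ell_1\ne\ell_2$. Dividing the two formulas in (3) gives

$$\frac{p+q}{2}=-\frac{\partial_\xi (S^{2/3})}{\partial_\ell (S^{2/3})}=\frac{A'(\xi_0)-B'(\xi_0)\,\ell}{B(\xi_0)}=:m(\ell). \tag{5}$$

So the midpoint is an affine function of $\ell$.

**Step 3: the parabola.** Let $(x,y)$ be a point of the graph over $(P,Q)$, and put $\ell=\xi_0x-y$. If $\ell<c(\xi_0)$, then $x$ is one of the two roots $p,q$ at this level. By (4) and (5),

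$$\big(x-m(\ell)\big)^2=C\,\big(c(\xi_0)-\ell\big),\qquad \ell=\xi_0x-y. \tag{6}$$

Only one point of the graph has $\ell=c(\xi_0)$, since $q-p\to0$ in (4). At that point (6) holds by continuity.

The functions $X=x-m(\ell)$ and $H=c(\xi_0)-\ell$ are affine coordinates on the $(x,y)$-plane. In these coordinates, (6) is the parabola $X^2=CH$.

Thus **over every orbit, the graph of $Y$ lies on a parabola.**

Under (H1), equation (6) extends to all of $I$ by the identity theorem. Under (H2), overlapping orbits give parabolas that share an arc and therefore coincide, so connectedness of $I$ gives a single parabola. Section 5 reduces (H3) to (H2). This proves (a) ⇒ (b).

## 4. The list and the converse

**(b) ⇒ (c).** A parabola with vertical axis has the form $y=\epsilon x+\lambda+\kappa x^2$ with $\kappa\neq0$. Any other parabola, after completing the square, has the form $(y-\epsilon x-\lambda)^2=\alpha x+\beta$ with $\alpha\ne0$.

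In the second case $\alpha x+\beta>0$ on the open interval $I$, so the continuous function $Y$ stays on one branch. A concave $Y$ has no orbit. Therefore

$$Y=\epsilon x+\lambda+\tfrac14\omega^2x^2\qquad\text{or}\qquad Y=\epsilon x+\lambda-\sqrt{\alpha x+\beta}. \tag{7}$$

Divide by $x=2r^2$. The terms $\epsilon x+\lambda$ become $\epsilon+\lambda/(2r^2)$, and the first case gives $\psi_{\rm ha}$. In the second case write $|\alpha|=2\mu^2$ and $|\beta|=4\mu^2b^2$. Since $\alpha x+\beta>0$ for some $x>0$, there are four possibilities:

| $\alpha$ | $\beta$ | $-\sqrt{\alpha x+\beta}\,/\,x$ |
|---|---|---|
| $+$ | $0$ | $-\mu/r=\psi_{\rm ke}$ |
| $+$ | $+$ | $-\mu\sqrt{b^2+r^2}/r^2=\psi_{\rm he}-\mu b/r^2$ |
| $-$ | $+$ | $-\mu\sqrt{b^2-r^2}/r^2=\psi_{\rm bo}-\mu b/r^2$ |
| $+$ | $-$ | $-\mu\sqrt{r^2-b^2}/r^2=\psi_{\rm ho}$ |

The term $-\mu b/r^2$ is absorbed into $\lambda$, which proves (c). The last row requires $r>b$, so it cannot occur when $J=(0,R)$.

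For uniqueness, note that $(4Y'')^{-2/3}$ equals $(2\omega^2)^{-2/3}$ in the first case of (7) and $|\alpha|^{-4/3}(\alpha x+\beta)$ in the second. So $Y''$ determines $\psi_0$, and then $\psi-\psi_0$ determines $\epsilon$ and $\lambda$.

**(c) ⇒ (a).** By the table, $Y$ has one of the forms (7). We use

$$\int_{u_1}^{u_2}\frac{du}{\sqrt{(u-u_1)(u_2-u)}}=\pi,\qquad \int_{u_1}^{u_2}\frac{u\,du}{\sqrt{(u-u_1)(u_2-u)}}=\pi\,\frac{u_1+u_2}{2}.$$

In the first case, $g_\xi-\ell=\frac14\omega^2(x-p)(q-x)$ on an orbit $(p,q)$, so $\tau=\pi/\omega$.

In the second case put $u=\sqrt{\alpha x+\beta}$ and $k=(\epsilon-\xi)/\alpha$. Then $g_\xi-\ell=-ku^2+u+\text{const}$. On an orbit this equals $k(u-u_1)(u_2-u)$, with $k>0$ and $u_1+u_2=1/k$. Hence

$$\tau=\frac{1}{|\alpha|\sqrt k}\int_{u_1}^{u_2}\frac{u\,du}{\sqrt{(u-u_1)(u_2-u)}}=\frac{\pi}{2|\alpha|k^{3/2}}=\frac{2\pi\mu}{|2(\xi-\epsilon)|^{3/2}} .$$

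Neither period depends on $\ell$. ∎

**The reduced forms of [2].** That paper uses the representatives $\psi_{\rm ke}$, $\psi_{\rm ha}$, $\psi_{\rm he}+\frac{\mu}{2b}$ and $\psi_{\rm bo}-\frac{\mu}{2b}$, which changes only $\epsilon$. The Kepler parabola is $y^2=2\mu^2x$, with horizontal axis and a vertical tangent at the origin. For the other three, $Y(x)/x\to0$ as $x\to0$, so their parabolas have a horizontal tangent at the origin. They open upwards, to the right ($\alpha>0$) and to the left ($\alpha<0$), respectively. This is the geometric description in [2, Theorem 2.5].

**The chord law alone.** If a strictly convex function satisfies the chord law for all its chords, integration in the height shows that $S^{2/3}$ is affine in $\ell$. Steps 2 and 3 then apply unchanged. They therefore also prove the hard direction of [2, Theorem B.1], without analyticity.

## 5. Removing the customary assumptions

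This section is needed only for the extra generality of the theorem. It is not needed for the analytic single-well potentials of [2].

### Isochrony implies (W)

Consider any orbit, with parameters $(\xi,s_0)$, and let $g$ be the restriction of $g_\xi$ to it. For $t>s_0$, every component of $\{g>t\}$ is an orbit of energy $\xi$. Exchanging integrals gives

$$\int_{s_0}^\infty\int_{\{g>t\}}\frac{dx}{\sqrt{g-t}}\,dt=2\int\sqrt{g-s_0}\,dx<\infty .$$

So for almost every $t$, all these orbits have finite period, and hence period $T=T(\xi)$.

Let $s>s_0$, and let $K$ be an interval on which $g\ge s$. For each $t\in(s_0,s)$, the interval $K$ lies in a single orbit of level $t$. Let $t\uparrow s$ through levels with finite periods. Monotone convergence, with $1/0=\infty$, gives

$$\frac12\int_K\frac{dx}{\sqrt{g-s}}\le T. \tag{8}$$

In particular, every orbit of level $s$ has finite period, and hence period $T$.

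Suppose that $g$ has a local minimum, strict or not, at an interior point $z$. Take $s=g(z)$, and let $K$ be the component of $\{g\ge s\}$ containing $z$. By (8), $g>s$ almost everywhere on $K$. So $K$ contains an orbit of level $s$ on each side of $z$. These two orbits contribute $2T$ to the left side of (8), a contradiction.

It follows that $g=s$ cannot have three roots $x_1<x_2<x_3$, since $g$ would then attain its minimum over $[x_1,x_3]$ at an interior point. We have shown:

> $(*)$ Inside any orbit, each level $s\in(s_0,\max g)$ has exactly two roots, and they bound an orbit of finite period.

Now return to Section 3. Put $\delta=(\ell-\ell_0)/3$, and take $\xi$ so near $\xi_0$ that $|g_\xi-g_{\xi_0}|<\delta$ on $[P,Q]$. Then, within $[P,Q]$,

$$\{g_\xi\ge\ell\}\subset\{g_{\xi_0}>\ell_0+2\delta\}\subset\{g_\xi>\ell_0+\delta\}.$$

The middle set is an interval, by $(*)$ applied to $(P,Q)$. The last set contains neither $P$ nor $Q$. So the first set lies in a single orbit with parameters $(\xi,\ell_0+\delta)$. Applying $(*)$ to that orbit gives (W). ∎

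### For an isochrone potential, (H3) implies (H2)

Let $V$ be a component of the union of all orbits. It is an open interval covered by orbits. By the case (H2), $Y$ has the form (7) on $V$, and so it is strictly convex there.

Suppose that an endpoint of $V$ lies in $I$. Let $p<q$ be that endpoint and a point of $V$, taken in increasing order. Let $y=\xi x-\ell$ be the line through the two corresponding points of the graph. Since $\psi$ is strictly increasing, $\xi-\ell/p<\xi-\ell/q$, so $\ell>0$.

By strict convexity, $g_\xi\ge\ell$ on $[p,q]$ and $g_\xi'(p)>0>g_\xi'(q)$. Thus $g_\xi$ drops below $\ell$ on both sides of $[p,q]$. For $\ell'>0$ slightly smaller than $\ell$, the closed interval $[p,q]$ therefore lies in an orbit with parameters $(\xi,\ell')$. This contradicts the maximality of $V$. Hence $V=I$. ∎
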